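# Perfect quantum scars of unstable steady states in the coupled top model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum scars of the coupled top model have so far been identified numerically, at spins $S$ of a few tens. We prove that scarring of its unstable steady states survives as $S\to\infty$ and becomes complete. For all couplings outside a discrete set the unstable $\pi$-mode has a transverse homoclinic orbit, so the band center is chaotic. For almost every small difference between the two transverse fields, and for every large $S$, an exact eigenstate has all but $O(1/\log S)$ of its Husimi weight at the $\pi$-mode. No eigenstate can improve on this order. With equal fields, the same concentration holds for exact eigenstates at the other two unstable steady states, for almost every coupling above the transition. At the $\pi$-mode it then holds for states whose lifetime exceeds any prescribed power of $S$.

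*Introduction:* A quantum scar is an excess of eigenstate density near an unstable classical orbit [1]. Such scars are now studied in interacting bosons and spins as a source of athermal behavior [2]. In the coupled top model [3], Mondal, Sinha and Sinha found eigenstates scarred by the unstable $\pi$-mode and by unstable periodic orbits [4], and later by the symmetry unbroken steady states [5]. Their evidence is numerical. It leaves open whether these objects carry any finite fraction of the weight of an eigenstate at large $S$.

Few rigorous answers to this question are known for any system (see the review [6]). Eigenstates concentrate on a saddle in one degree of freedom, where the motion is integrable [7]. Cat maps have eigenstates with half their weight on a periodic orbit, for special values of $\hbar$ [8]. General hyperbolic orbits carry quasimodes, but their width $\hbar/|\log\hbar|$ covers many levels [9]. Variation of a parameter gives exact eigenstates with weight on bouncing ball orbits [10,11] and on KAM tori [12], neither of which is exponentially unstable. In the opposite direction, a weight of order at least $1/|\log\hbar|$ must stay away from a hyperbolic orbit [13].

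In this work we show that the coupled top attains this logarithmic limit at the $\pi$-mode. We know of no published example in which exact eigenstates of a chaotic Hamiltonian flow do so. The proofs are given in the supplementary material.

*Model and semiclassical analysis:* We consider

$$\hat H=-(1+\epsilon)\hat S_{1x}-(1-\epsilon)\hat S_{2x}-\frac{\mu}{S}\hat S_{1z}\hat S_{2z},\qquad \mu>0, \tag{1}$$

on a Hilbert space of dimension $\mathcal N=(2S+1)^2$. The model of Ref. [4] has detuning $\epsilon=0$. Classically the state is a pair $m=(m_1,m_2)$ of unit vectors $m_j=(x_j,y_j,z_j)$, with energy

$$H=-(1+\epsilon)x_1-(1-\epsilon)x_2-\mu z_1z_2 .$$

The four *poles* $x_j=\sigma_j=\pm1$ are steady states.

- $\sigma=(+,-)$ and $(-,+)$ are the $\pi$-modes $m_\pi$ and $m_\pi'$. At $\epsilon=0$ their exponents are $\pm\sqrt{-1\pm i\mu}$, so they are saddle-foci for every $\mu$. They remain so for small $\epsilon$.
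- $\sigma=(+,+)$ and $(-,-)$ are FP-I and FP-II of Ref. [4]. At $\epsilon=0$ they are unstable for $\mu>1$.

We measure the distance from a pole by

$$\hat W=1-\frac{\sigma_1\hat S_{1x}+\sigma_2\hat S_{2x}}{2S}\ge0,\qquad \nu=1-\frac{\sigma_1x_1+\sigma_2x_2}{2}.$$

The normalized two-spin Husimi distribution $Q$ of any state satisfies

$$\int\nu\,dQ=\frac{1+S\langle\hat W\rangle}{S+1}. \tag{2}$$

Thus $\langle\hat W\rangle\to0$ means that $Q$ tends to the point mass at the pole. We call such a sequence of eigenstates a *perfect scar*, and we define

$$\Delta_\sigma(S)=\min\{\langle\psi|\hat W|\psi\rangle:\ \psi\text{ is a normalized eigenstate of }\hat H\}.$$

*Chaos at the band center:* We first show that the $\pi$-mode belongs to a chaotic set.

**Theorem 1.** *There is a set $\mathcal X\subset(0,\infty)$, with finitely many points in $[a,\infty)$ for each $a>0$, with the following property. For $\mu\notin\mathcal X$ there is $\epsilon_0(\mu)>0$ such that, for $|\epsilon|<\epsilon_0$, the stable and unstable manifolds of $m_\pi$ intersect transversally within their energy surface.*

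By Devaney's theorem [14], the energy surface then contains horseshoes. This includes $\epsilon=0$ and couplings below the quantum phase transition. The proof rests on an oscillation equation for $x_1-x_2$, a positivity identity at $\mu=\infty$, and analytic continuation in $\mu$.

*Quantum scars:* Our main result is the following.

**Theorem 2.**

*(a) Let $\mu\notin\mathcal X$. For almost every $|\epsilon|<\epsilon_0$ there are $c,C>0$ such that, for all large $S$,*

$$\frac{c}{\log S}\le\Delta_{(+,-)}(S)\le\frac{C}{\log S}. \tag{3}$$

*The lower bound holds whenever $m_\pi$ is a saddle-focus, in particular at $\epsilon=0$.*

*(b) Let $\mu\notin\mathcal X$ and let $N$ be given. There is $C$ such that, for all large $S$, the upper bound in (3) holds for all $|\epsilon|\le1/(2S)$ outside a set of measure $S^{-N}$.*

*(c) Let $\epsilon=0$. For almost every $\mu>1$ there is $C$ such that $\Delta_{(+,+)}(S)=\Delta_{(-,-)}(S)\le C/\log S$ for all large $S$.*

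The mechanism differs from Heller's. Near the homoclinic loop there are linearly stable orbits of arbitrarily long period $T$, which spend all but a time $O(1)$ near the pole. We quantize one with $T\propto\log S$. This gives a level of the exact spectrum, but not yet an eigenstate. The eigenstate is identified from the slope of that level under the perturbation $\hat W$, which is close to zero only for states concentrated at the pole. This last step follows the idea of Hassell [10] and of Li and Zworski [11].

These eigenstates violate eigenstate thermalization as strongly as possible, since $\langle\hat S_{jx}\rangle/S\to\sigma_j$. They also fail the ergodicity tests of Ref. [4] by amounts that diverge with $S$.

To see this, put $\hat n_j=S-\sigma_j\hat S_{jx}$. Then $\langle\hat n_j\rangle=O(S/\log S)$ and

$$\langle\hat S_{jz}^2\rangle\le S+2S\langle\hat n_j\rangle=O(S^2/\log S).$$

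The entanglement entropy is at most the entropy of $n_1$. The Shannon entropy in the $z$ basis is at most the sum of the entropies of $S_{1z}$ and $S_{2z}$. The maximum entropy bounds at given mean and given variance therefore yield

$$S_{en}\le\log(2S+1)-\log\log S+O(1),\qquad S_{Sh}\le\log\mathcal N-\log\log S+O(1).$$

The random matrix values are $\log(2S+1)-\frac12$ and $\log(0.48\,\mathcal N)$.

Finally, consider the scaled intensities $\eta=\mathcal N|\psi^i|^2$ in the $z$ basis. Separating the basis states with $|S_{1z}|+|S_{2z}|\le\delta S$, Markov's inequality bounds the fraction with $\eta>\eta_0$ by $C\delta^2+C/(\delta^2\eta_0\log S)$. Hence $P(\eta)$ tends to a point mass at zero instead of the Porter–Thomas law.

*Dynamics of scarred states:* Set $\epsilon=0$, and fix $\mu\notin\mathcal X$ and $N$. Theorem 2(b), applied with exponent $N+2$, provides a scarred eigenstate $\Phi$ of a Hamiltonian that differs from $\hat H$ by at most $S^{-N}$ in norm. For the undetuned model it follows that

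$$\langle\Phi|\hat W|\Phi\rangle\le\frac{C}{\log S},\qquad F(t)=|\langle\Phi|e^{-i\hat Ht}|\Phi\rangle|^2\ge1-t^2S^{-2N}. \tag{4}$$

This state stays at the unstable $\pi$-mode far beyond the Heisenberg time, which is of order $S$. The quasimodes of Ref. [9] are guaranteed to survive only for times of order $\log S$.

*Conclusion:* All four unstable poles of the coupled top support perfect scars, and at the $\pi$-mode the optimal rate is $1/\log S$.

The result has limits. At exactly $\epsilon=0$ we prove (4) for the $\pi$-mode, but not the existence of an exact scarred eigenstate. The set $\mathcal X$, which may be empty, and the thresholds in $S$ are not explicit. We therefore do not identify our states with those seen at $S=30$ in Ref. [4]. We also do not treat the scars of the symmetric periodic orbits at $E\approx0$.

---

# SUPPLEMENTARY MATERIAL

## I. Connection between the two π-modes

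Let $\epsilon=0$. Put $\lambda=1/\mu$ and $z_j=\sqrt\lambda\,p_j$, and measure time in units of $\sqrt\lambda$. With $\bar\jmath\ne j$, the equations of motion become

$$\dot x_j=p_{\bar\jmath}y_j,\qquad \dot y_j=\lambda p_j-p_{\bar\jmath}x_j,\qquad \dot p_j=-y_j,\qquad x_j^2+y_j^2+\lambda p_j^2=1, \tag{S1}$$

with $H=-x_1-x_2-p_1p_2$. They make sense also at $\lambda=0$.

The linear involution

$$\mathcal I:(x_j,y_j,p_j)\mapsto(x_{\bar\jmath},-y_{\bar\jmath},p_{\bar\jmath})$$

reverses time and exchanges $m_\pi$ and $m_\pi'$. Let $W^u$ be the unstable manifold of $m_\pi$, so that $\mathcal IW^u$ is the stable manifold of $m_\pi'$. A point of $W^u$ fixed by $\mathcal I$ lies on an orbit from $m_\pi$ to $m_\pi'$. This connection is transverse within $H=0$ exactly when the tangent plane of $W^u$ at that point is not $\mathcal I$-invariant.

**Existence for every $\lambda>0$.** Define

$$D=\tfrac12(x_1-x_2),\quad Z=p_1+ip_2,\quad R=2-x_1^2-x_2^2,$$

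$$L=p_2y_1-p_1y_2,\quad M=p_2y_1+p_1y_2 .$$

From (S1),

$$2\dot D=L,\qquad \dot L=p_1^2x_2-p_2^2x_1,\qquad \dot R=-(x_1+x_2)M-4D\dot D .$$

The constraints give $p_1^2(1-x_2^2)-p_2^2(1-x_1^2)=-LM$. Comparing the coefficients of $p_1^2$ and $p_2^2$, we obtain

$$R\dot L=-(x_1+x_2)LM-2D(1+x_1x_2)|Z|^2 .$$

Equivalently,

$$\ddot D+P\dot D+\frac{(1+x_1x_2)|Z|^2}{R}\,D=0,\qquad P=-\frac{\dot R+4D\dot D}{R}. \tag{S2}$$

For $\lambda>0$, $R$ vanishes only at the poles.

Near $m_\pi$, the manifold $W^u$ is a graph over $Z$. On it $\dot Z=\kappa Z+O(|Z|^2)$, where $\kappa^2=-\lambda-i$ and $\mathrm{Re}\,\kappa>0$. Hence $\mathrm{Im}\,\kappa<0$, and $2\dot D=\mathrm{Im}(\bar Z\dot Z)<0$ near $m_\pi$.

Start an orbit there at time $t_0$. As long as $D\ge0$, Eq. (S2) shows that $e^{\int P}\dot D$ is negative and non-increasing. The orbit thus stays in the compact set $\{H=0,\ 0\le D\le D(t_0)\}$, which contains no pole. Since $R$ is bounded below there and $D$ is monotone, $\int P\,dt$ stays bounded. So $\dot D$ is bounded above by a negative constant, and the orbit crosses $D=0$ transversally in finite time.

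The first crossings form a circle $\mathcal C_\lambda$, which depends analytically on $\lambda>0$. Up to the crossing $L\neq0$, and therefore $Z\ne0$. So $\arg Z$ has degree $\pm1$ on $\mathcal C_\lambda$, as it has on a small circle in $W^u$.

Call a point of $\mathcal C_\lambda$ *symmetric* if $\arg Z=\pi/4$. There $x_1=x_2$ and $p_1=p_2$, so $y_1=\pm y_2$. Since $L\ne0$, we have $y_1=-y_2\ne0$. A symmetric point is therefore fixed by $\mathcal I$.

A transverse symmetric point is a simple solution of $\arg Z=\pi/4$. Otherwise the tangent to $\mathcal C_\lambda$ would have $\delta p_1=\delta p_2$ and $\delta x_1=\delta x_2$. The constraints would then give $\delta y_1=-\delta y_2$. This tangent and the flow direction would span an $\mathcal I$-invariant plane.

**Transversality for small $\lambda$.** We claim that all symmetric points are transverse when $\lambda$ is small. Suppose this fails along a sequence $\lambda_n\to0$. Start the corresponding orbits on a fixed small circle in $W^u$. Along a subsequence, they converge to an orbit of $W^u$ at $\lambda=0$, and their crossing times converge to some $t_*\le\infty$. On the limit orbit, $D$ is non-negative and non-increasing for $t<t_*$. Being analytic and non-constant, it is positive there.

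At $\lambda=0$ write $x_1+iy_1=e^{i(s+d)}$ and $x_2+iy_2=-e^{i(s-d)}$. Then

$$\ddot s=\cos s\sin d,\qquad \ddot d=-\sin s\cos d,\qquad D=\cos s\cos d. \tag{S3}$$

For $t<t_*$ the orbit lies in the square $|s|,|d|<\pi/2$.

We first exclude $t_*=\infty$. In that case positions and accelerations are bounded, hence so are velocities. The quantity $\Lambda=s\dot d-d\dot s$ vanishes at $t=-\infty$ and obeys

$$\dot\Lambda=-s\sin s\cos d-d\sin d\cos s<0,$$

so it has a negative limit. On the $\omega$-limit set $\dot\Lambda\equiv0$, which confines $(s,d)$ to the center or a corner of the square. The position is then constant and $\Lambda=0$, a contradiction.

We may thus set $t_*=0$. The end point is fixed by $\mathcal I$, which means $\cos s=0$ and $\dot d=0$. The tangent plane of $W^u$ there is $\mathcal I$-invariant.

Put $f=\cos s$, $g=\cos d$ and $V=\sin s\sin d$. By (S3),

$$\ddot f=-(V+\dot s^2)f,\qquad \ddot g=(V-\dot d^{\,2})g .$$

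Both functions are positive for $t<0$, and $f(0)=\dot g(0)=0$. Uniqueness for these linear equations gives $\dot f(0)\ne0$ and $g(0)\ne0$. In particular $\dot s(0)\neq0$.

Let $(\xi,\zeta)=(\delta s,\delta d)$ be a nonzero variation tangent to $W^u$, with $\xi(0)=0$. It is unique up to a factor and decays as $t\to-\infty$. It satisfies

$$\ddot\xi=-V\xi+D\zeta,\qquad \ddot\zeta=-D\xi+V\zeta .$$

Direct differentiation gives the Picone-type identity

$$\frac{d}{dt}\Big[\xi\dot\xi+\zeta\dot\zeta-\frac{\dot f}{f}\xi^2-\frac{\dot g}{g}\zeta^2\Big]=\Big(\dot\xi-\frac{\dot f}{f}\xi\Big)^2+\Big(\dot\zeta-\frac{\dot g}{g}\zeta\Big)^2+\dot s^2\xi^2+\dot d^{\,2}\zeta^2 .$$

The right side cannot vanish identically, because $f,g\to1$ while $\xi,\zeta\to0$ as $t\to-\infty$. Integrating over $t<0$ gives

$$\zeta(0)\dot\zeta(0)>0. \tag{S4}$$

On the other hand, $\mathcal I$ acts as $(\xi,\zeta,\dot\xi,\dot\zeta)\mapsto(-\xi,\zeta,\dot\xi,-\dot\zeta)$. The line $\xi=0$ in the invariant tangent plane is itself invariant, so our variation is an eigenvector of $\mathcal I$. This forces $\zeta(0)=0$ or $\dot\zeta(0)=0$, contradicting (S4). The claim follows.

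**Continuation.** The symmetric points form a real analytic subset of the cylinder $\bigcup_{\lambda>0}\mathcal C_\lambda$. By Puiseux's theorem, its one-dimensional part is a locally finite union of analytically parametrized arcs, each closed or proper (this continuation device is standard, see [15]).

At a small value $\lambda_1$ all symmetric points are simple. Their number is odd, because the degree is $\pm1$. A closed arc, or an arc with both ends at the same end of the cylinder, contains an even number of them. Hence some arc runs from $\lambda=0$ to $\lambda=\infty$.

Along this arc, failure of transversality is an analytic condition that does not hold for small $\lambda$. It therefore occurs only at isolated points. The corresponding values of $\lambda$ are bounded away from $0$ and have no finite accumulation point. Their reciprocals form the set $\mathcal X$.

## II. Stable orbits near the unstable steady states

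We return to the original time variable and put $\gamma=(\sqrt5-1)/2$. We say that a pole has *property* $(P_K)$ if $\mu,|\epsilon|\le K$ and, for each $T_0\ge K$, there is a periodic orbit $m(t)$ of period $T\in[T_0,T_0+K]$ such that:

1. its transverse Floquet multipliers are $e^{\pm2\pi i\gamma}$;
2. $\int_0^T\nu(m(t))\,dt\le K$;
3. $|m(t)-m(0)|\ge K^{-1}\min(1,|t|)$ for $|t|\le T/2$.

**Lemma 1.** *Property $(P_K)$ holds for some $K$ at $m_\pi$ when $\mu\notin\mathcal X$ and $|\epsilon|<\epsilon_0$. It also holds at FP-I when $\epsilon=0$ and $\mu>1$.*

Elliptic orbits near such loops are a known phenomenon [17,18]. We derive the quantitative form needed here, and complete the proof of Theorem 1 on the way.

**Passage near a saddle-focus.** We use the Moser–Rüssmann theorem [16]. Near a saddle-focus of an analytic Hamiltonian with two degrees of freedom, there are analytic canonical coordinates $(u,v)\in\mathbb C^2$ in which $H$ depends only on $w=\bar uv=I+iJ$.

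Put $a=\partial_IH$ and $b=\partial_JH$, with values $\alpha>0$ and $\beta\ne0$ at $w=0$. Then $w$ is conserved, and

$$\dot u=(a+ib)u,\qquad \dot v=(-a+ib)v. \tag{S5}$$

An orbit entering through $|v|=r_0$ at $\arg v=\theta$ leaves through $|u|=r_0$ after a time $a^{-1}\log(r_0^2/|w|)$. It does so at $\arg u=\theta+\Theta$, where

$$\Theta=-\arg w+\frac ba\log\frac{r_0^2}{|w|}.$$

We use the angle and $J$ as coordinates on each section at fixed energy. At fixed energy $dw/dJ=i-b/a$, so

$$\partial_J\Theta=\mathrm{Re}\,\frac{(\beta/\alpha-i)^2}{w}+O(|\log|w||). \tag{S6}$$

**Proof of Theorem 1.** Let $\epsilon=0$ and $\mu\notin\mathcal X$, and use these coordinates at $m_\pi'$. By Section I, $W^u$ meets the entry section in a curve crossing $J=0$ transversally. At zero energy, (S6) gives $\partial_J\Theta\sim-\beta/(\alpha J)$. The image of this curve on the exit section therefore spirals onto the circle $J=0$, with slope tending to zero.

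Exchanging the two spins shows that the stable manifold of $m_\pi$ crosses this circle transversally. It therefore crosses the spiral transversally. This gives a transverse homoclinic orbit of $m_\pi$, which persists for small $\epsilon$. ∎

**Proof of Lemma 1 at $m_\pi$.** Use the coordinates (S5) at $m_\pi$, with $r_0$ small. The flow along the homoclinic orbit defines a map $G:(\theta_{\rm out},J)\mapsto(\theta_{\rm in},\tilde J)$ from the exit section to the entry section. It is analytic also in the energy. Transversality says that $G_{21}=\partial\tilde J/\partial\theta_{\rm out}\neq0$.

The equation $\tilde J=J$ thus determines $\theta_{\rm out}-\theta_{\rm in}=\Xi(w)$ as a real analytic function near $w=0$. A periodic orbit corresponds to a solution of $\Theta(w)=\Xi(w)$ modulo $2\pi$.

Write $w=e^{-\rho+i\psi}$. For large $\rho$, the contraction principle gives a continuous solution

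$$\psi(\rho)=\frac\beta\alpha\rho+\text{const}+O(\rho e^{-\rho}),$$

with period $T=\rho/\alpha+O(1)$. By (S6), the trace of the linearized return map is

$$G_{11}+G_{22}+G_{21}\partial_J\Theta=e^{\rho}\big[A\cos(\psi(\rho)+\text{const})+o(1)\big],\qquad A\ne0 .$$

For large $\rho$, the trace therefore takes the value $2\cos2\pi\gamma$ in every interval of a fixed length. This is condition 1.

Condition 2 follows from $\nu\le C(|u|^2+|v|^2)$ and (S5), since the time spent outside the chart is bounded. For condition 3, take $m(0)$ on the exit section. The orbits converge to the embedded homoclinic loop and follow it once per period.

**Proof of Lemma 1 at FP-I.** The sphere $m_1=m_2$ is invariant, with $H=-2x-\mu z^2$. For $\mu>1$, FP-I is a saddle of this flow. Its loop $x=1-\mu z^2/2$, $z>0$, avoids $x=-1$. The periodic orbits just inside the loop have periods increasing continuously to infinity. They satisfy $\int_0^T\sqrt\nu\,dt=O(1)$, as well as conditions 2 and 3.

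Variations with $\delta m_1=-\delta m_2$ obey a closed $2\times2$ Hamiltonian system. At FP-I it is an oscillator of frequency $\sqrt{1+\mu}$. Choose a smooth symplectic frame on $x\ne-1$ in which this oscillator is a uniform rotation. The angle of any variation then advances at the rate $\pm\sqrt{1+\mu}+O(\sqrt\nu)$.

The rotation number per period is continuous along the family and equals $\pm\sqrt{1+\mu}\,T/2\pi+O(1)$. It is thus congruent to $\gamma$ modulo $1$ somewhere in each sufficiently long interval of periods. This gives condition 1. ∎

## III. Quantization of the stable orbits

Fix a pole with property $(P_K)$, and let $\hat H_\vartheta=\hat H+\vartheta\hat W$ for $|\vartheta|\le1$.

**Lemma 2.** *For each $N$ there are $c>0$, $S_0$ and $d_N\ge1$, depending only on $K$ and $N$, with the following property. Let $S\ge S_0$, and take the orbit of $(P_K)$ with $T_0=c\log S$. Then there is a real polynomial $e(\vartheta)$ of degree at most $d_N$ such that, for $|\vartheta|\le1$,*

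$$|e'(\vartheta)|\le\frac{K+1}{T},\qquad \mathrm{dist}\big(e(\vartheta),\mathrm{spec}\,\hat H_\vartheta\big)\le S^{-N}.$$

The construction is a Gaussian beam [19]. Since the period grows with $S$, we track the constants as in Ref. [20].

**Wave packets.** Put $h=S^{-1/2}$. The Holstein–Primakoff representation identifies the spin space with the states of two oscillators having $a_j^\dagger a_j\le2S$. We work with Schwartz vectors $\varphi$ and the seminorms $\|(1+a_1^\dagger a_1+a_2^\dagger a_2)^l\varphi\|$.

Call a quantity *tame* if each of its seminorms is at most $Ce^{CT}$. Here $C$ may depend on $K$, on the seminorm and on the order of expansion, but not on $S$, $T$ or $\vartheta$. In this section, $O(\cdot)$ includes a tame factor. Only finitely many such factors will occur. We choose $c$ so small that all of them are below $h^{-1/100}$ for large $S$.

For tame $\varphi$, truncation to $a_j^\dagger a_j\le2S$ costs $O(h^l)$ for every $l$. Likewise, the Taylor expansion of $(2S-a_j^\dagger a_j)^{1/2}$ has a remainder of the order of its first omitted term.

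Let $g(t)$ be the pair of spin rotations generated by the mean-field Hamiltonian along $m(t)$, where $g(0)$ carries the north poles to $m(0)$. Write $[\varphi]=g(0)\varphi$, with truncation understood. In the frame $g(t)$, the generator of the evolution is exactly

$$\mu Sz_1z_2-\frac\mu S\prod_{j=1,2}\big(g^\dagger\hat S_{jz}g-Sz_j\big)+\vartheta\,g^\dagger\hat Wg .$$

It expands as $\mu Sz_1z_2+\vartheta\nu+K_0(t)+\sum_{k\ge1}h^kK_k(t)$. The $K_k$ are polynomials in $a_j,a_j^\dagger,\vartheta$ with bounded coefficients. The term $K_0$ is quadratic and independent of $\vartheta$.

The propagator $U(t)$ of $K_0$ is metaplectic and implements the linearized flow, whose norm is at most $e^{C|t|}$. It therefore preserves tameness. The Dyson expansion and Duhamel's formula give, for $|t|\le T$,

$$e^{-i\hat H_\vartheta t}[\varphi]=e^{-i\int_0^t(\mu Sz_1z_2+\vartheta\nu)}\,g(t)U(t)\sum_{k\le n}h^kP_k(t)\varphi+O(h^{n+1}). \tag{S7}$$

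Here $P_0=1$, and the $P_k$ are polynomials in $a_j,a_j^\dagger,\vartheta$ with tame coefficients.

Two tame packets whose centers are a distance $r$ apart have overlap

$$O\big((h/r)^l\big)\quad\text{for every }l. \tag{S8}$$

Indeed, some spin component $\hat o=\mathbf e\cdot\hat{\mathbf S}_j/S$ has classical values $o,o'$ at the two centers with $|o-o'|\ge r/\sqrt2$. Expand $(o'-o)^l=((\hat o-o)+(o'-\hat o))^l$ between the packets. Each factor acting on its own packet contributes $O(h)$.

**Monodromy equation.** Let $E$ be the energy of the orbit and $\bar\nu=T^{-1}\int_0^T\nu\,dt\le K/T$. We seek a level

$$\mathcal E=SE+\omega_*+\vartheta\bar\nu+\sum_{k=1}^nh^k\omega_k ,$$

with $\omega_*$ real and $|\omega_*|\le\pi/T$.

The rotation $g(0)^{-1}g(T)$ fixes the north poles, so it is a phase times an oscillator rotation. By (S7), $e^{-i(\hat H_\vartheta-\mathcal E)T}$ acts on packets at $m(0)$ as a series $\sum h^k\mathcal M_k$. Here $\mathcal M_0$ is independent of $\vartheta$ and is, up to a phase, the metaplectic operator of the monodromy matrix. For $k\ge1$, $\mathcal M_k$ equals $iT\omega_k\mathcal M_0$ plus terms containing only lower $\omega_j$.

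Similarly, $h(\hat H_\vartheta-\mathcal E)$ acts as $\sum h^k\mathcal L_k$, where $\mathcal L_k$ contains only $\omega_j$ with $j<k$. The leading term $\mathcal L_0$ quantizes $dH$ at $m(0)$, which is bounded away from zero by condition 3. After a bounded linear canonical change of variables, $\mathcal L_0=\hat p=-i\partial/\partial q_1$ on functions of $(q_1,q_2)$.

Let $\Pi\varphi=\int\varphi\,dq_1$. A Schwartz function with $\Pi\varphi=0$ equals $\hat p\chi$, where $\chi$ is Schwartz and depends continuously on $\varphi$.

The monodromy preserves $dH$. It is therefore the product of a transverse matrix $M_\perp$ and the flow of $p$ times a linear form in $p,q_2,p_2$. The quantization of the second factor acts trivially under $\Pi$. Hence $\Pi\mathcal M_0=\bar{\mathcal M}\Pi$, where $\bar{\mathcal M}$ is a phase times the metaplectic operator of $M_\perp$.

By condition 1, $M_\perp$ is conjugate to a rotation through $\pm2\pi\gamma$, by a matrix of norm at most $C\|M_\perp\|^{1/2}$. The eigenfunctions $f_l$ of $\bar{\mathcal M}$ are thus squeezed Hermite functions, with tame squeezing. Choose $\omega_*$ so that $\bar{\mathcal M}f_0=f_0$. The other eigenvalues are $e^{\pm2\pi i\gamma l}$, and $|e^{2\pi i\gamma l}-1|\ge c'/l$. So $\bar{\mathcal M}-1$ has an inverse on $f_0^\perp$ that preserves tameness.

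We now solve

$$\Big(\sum h^k\mathcal M_k-1\Big)\varphi=\Big(\sum h^k\mathcal L_k\Big)\chi$$

through order $h^n$, with $\varphi=\sum h^k\varphi_k$ and $\chi=\sum h^k\chi_k$. Take $\varphi_0=\Gamma(q_1)f_0(q_2)$, where $\Gamma$ is a fixed Gaussian of integral $1$. Then $\Pi(\mathcal M_0-1)\varphi_0=0$, which determines $\chi_0$. At order $k\ge1$ the equation is

$$(\mathcal M_0-1)\varphi_k+iT\omega_k\mathcal M_0\varphi_0-\hat p\chi_k=r_k ,$$

with $r_k$ known from lower orders. Applying $\Pi$ gives

$$(\bar{\mathcal M}-1)\Pi\varphi_k+iT\omega_kf_0=\Pi r_k .$$

The $f_0$ component fixes $\omega_k$, and the remainder fixes $\Pi\varphi_k\in f_0^\perp$. We put $\varphi_k=\Gamma\,\Pi\varphi_k$ and obtain $\chi_k$ by dividing by $\hat p$.

By induction, all these quantities are polynomials in $\vartheta$ of bounded degree, with tame coefficients. In particular $\mathrm{Im}\,\mathcal E=O(h)$.

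**The quasimode.** Define

$$\Psi=\int_0^Te^{-i(\hat H_\vartheta-\mathcal E)t}[\varphi]\,dt-ih[\chi].$$

Then

$$(\hat H_\vartheta-\mathcal E)\Psi=i\big(e^{-i(\hat H_\vartheta-\mathcal E)T}-1\big)[\varphi]-ih(\hat H_\vartheta-\mathcal E)[\chi]=O(h^{n+1}).$$

To bound $\|\Psi\|$ from below, pair it with $e^{-i\hat H_\vartheta}[\varphi]$, a packet centered at $m(1)$. By (S8) the $\chi$ term is $O(h^3)$. What remains is

$$e^{i\mathcal E}\int_{-1}^{T-1}\big\langle[\varphi]\big|e^{-i(\hat H_\vartheta-\mathcal E)t}\big|[\varphi]\big\rangle\,dt .$$

By condition 3, (S7) and (S8), the times $|t|\ge h^{0.9}$ contribute $O(h^3)$.

For $t=h\tau$ with $|\tau|\le h^{-0.1}$, Duhamel's formula replaces the propagator by the translation $e^{-i\tau\hat p}$. The error is $O(|t|(1+\tau^2))=O(h^{0.7})$. These times contribute

$$h\Big[\iint\Gamma(q)\Gamma(q-\tau)\,dq\,d\tau+o(1)\Big]=h\,(1+o(1)).$$

Thus $\|\Psi\|\ge h/C$ with a constant $C$ independent of $T$.

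Take $n=2N+4$. By the spectral theorem, $\mathcal E$ lies within $S^{-N}$ of the spectrum, and hence so does $e=\mathrm{Re}\,\mathcal E$. Finally, $e'=\bar\nu+O(h)$. ∎

## IV. From levels to eigenstates

**Lemma 3.** *Assume $(P_K)$ and fix $N$. There are $C$ and $S_0$, depending only on $K$ and $N$, such that the following holds for $S\ge S_0$. For all $|\vartheta|\le1$ outside a set of measure $S^{-N}$, $\hat H_\vartheta$ has an eigenstate with $\langle\hat W\rangle\le C/\log S$.*

*Proof.* Apply Lemma 2 with accuracy $\delta=S^{-N-3}$. By Rellich's theorem, the eigenvalues $\mathcal E_j(\vartheta)$ and eigenvectors of $\hat H_\vartheta$ can be chosen analytic. Then $\mathcal E_j'=\langle\hat W\rangle_j$. Put $F_j=\mathcal E_j-e$.

For real $y$, the product

$$\prod_j\big(F_j(\vartheta)-y\big)=\det\big(\hat H_\vartheta-e(\vartheta)-y\big)$$

is a polynomial in $\vartheta$ of degree at most $d_N\mathcal N$. It vanishes identically for only finitely many $y$. Counting its roots and integrating over $|y|\le\delta$ gives

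$$\sum_j\int_{|F_j|\le\delta}|F_j'|\,d\vartheta\le2\delta\,d_N\mathcal N .$$

The set of $\vartheta$ at which some $j$ has both $|F_j|\le\delta$ and $|F_j'|\ge1/T$ therefore has measure at most $2\delta\,d_N\mathcal NT\le S^{-N}$.

For any other $\vartheta$, Lemma 2 supplies a $j$ with $|F_j|\le\delta$. This eigenstate satisfies

$$\langle\hat W\rangle_j=e'+F_j'\le\frac{K+2}{T}\le\frac{K+2}{c\log S}.\qquad∎$$

**Upper bounds in Theorem 2.** For $m_\pi$, the operator $\hat H_\vartheta-\vartheta$ is the Hamiltonian (1) with $\epsilon$ replaced by $\epsilon+\vartheta/2S$. Lemmas 1 and 3 at $\epsilon=0$ therefore give (b).

For (a), let $\mathcal P_K$ be the set of $\epsilon\in(-\epsilon_0,\epsilon_0)$ at which $(P_K)$ holds. For each $S$, cover it by $O(S)$ intervals of radius $1/(4S)$ centered at its own points. Apply Lemma 3 with $N=2$ at each center. The points of $\mathcal P_K$ where the bound fails have outer measure $O(S^{-2})$.

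This is summable over $S\in\frac12\mathbb N$. By the Borel–Cantelli lemma, almost every point of $\mathcal P_K$ fails for only finitely many $S$. By Lemma 1, the sets $\mathcal P_K$, $K\in\mathbb N$, exhaust the interval.

For FP-I at $\epsilon=0$, the operator $\hat H_\vartheta-\vartheta$ is a positive multiple of (1) with $\mu$ replaced by $\mu/(1+\vartheta/2S)$. The same covering argument, now in $\mu$, gives the bound in (c). The unitary $e^{i\pi\hat S_{1z}}e^{i\pi\hat S_{2y}}$ sends $\hat H$ to $-\hat H$ and $\hat S_{jx}$ to $-\hat S_{jx}$. It transfers the result to FP-II. ∎

## V. Lower bound at the π-mode

We adapt the logarithmic escape function of Ref. [13] to the exact equation for the Husimi distribution (compare [21]).

Let $\hat P_j$ be the coherent state projector at $m_j$. The commutator $i[\hat S_{ja},\hat P_j]$ is a rotational derivative of $\hat P_j$. The anticommutator is

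$$\{\hat S_{ja},\hat P_j\}=2Sm_{ja}\hat P_j+\nabla m_{ja}\cdot\nabla\hat P_j ,$$

as one checks at the north pole and extends by rotation.

Hence $i[\hat H,\hat P_1\otimes\hat P_2]$ is the derivative of $\hat P_1\otimes\hat P_2$ along the classical flow, up to sign, plus $S^{-1}$ times a fixed second order differential operator applied to it. Its expectation in an eigenstate vanishes. Integrating by parts against a smooth function $B$ gives

$$\Big|\int\dot B\,dQ\Big|\le\frac CS\|B\|_{C^2}, \tag{S9}$$

where $\dot B$ is the derivative along the classical flow.

Let $\chi$ be a cutoff equal to $1$ near $m_\pi$, supported where (S5) holds with $a\ge\alpha/2$. For $1\le k\le S$, choose

$$B=\chi\big[\log(|u|^2+k/S)-\log(|v|^2+k/S)\big].$$

Then $\|B\|_{C^2}\le C(S/k+\log S)$. With $r^2=|u|^2+|v|^2$, Eq. (S5) gives

$$\dot B\ge\frac{\alpha\chi\,r^2}{r^2+k/S}-C|\dot\chi|\log S .$$

Near the pole $r^2$ is comparable to $\nu$. Combining (S9) with (2), we obtain

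$$Q(\nu>k/S)\le\frac Ck+C\big(\langle\hat W\rangle+S^{-1}\big)\log S, \tag{S10}$$

with $C$ independent of $k$ and $S$.

Suppose now that $\langle\hat W\rangle\log S\to0$ along a sequence of eigenstates with $S\to\infty$. In the number state $|n_1,n_2\rangle$, the variable $(1-\sigma_jx_j)/2$ has the Husimi law $\mathrm{Beta}(n_j+1,2S-n_j+1)$. Writing its distribution function as a binomial tail and using Markov's inequality, we find that this state gives $\{\nu\le k/S\}$ a weight at most $3k/(n_j+1)$.

This set is invariant under rotations of each spin about the $x$ axis. Its weight in any state is therefore the average over the distribution of $(n_1,n_2)$. So (S10) implies, for every $k$,

$$\limsup_{S\to\infty}\ \mathrm{Prob}\big(\max_jn_j\ge6k\big)\le\frac{2C}{k} .$$

A subsequence of the eigenstates then converges in norm in the two-oscillator Fock space.

In the number basis the eigenvalue equation is banded. After subtracting the energy $SH(m_\pi)$, its coefficients converge to those of

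$$\hat H_2=(1+\epsilon)a_1^\dagger a_1-(1-\epsilon)a_2^\dagger a_2-\frac\mu2(a_1+a_1^\dagger)(a_2+a_2^\dagger).$$

The shifted eigenvalues converge too, because some component of the limit vector is nonzero. Since $\hat H_2$ is essentially self-adjoint on finite combinations of number states, the limit is a normalized eigenvector of $\hat H_2$.

But $\hat H_2$ generates the linearized flow at the saddle-focus. It has two commuting quadratures $\hat u_1,\hat u_2$ for which $\hat u_1^2+\hat u_2^2$ evolves by the factor $e^{2\alpha t}$. In an eigenvector, the probability law of this observable would be invariant under dilations, and hence concentrated at zero. That is impossible, because quadratures have no eigenvectors.

Therefore $\liminf_{S\to\infty}\Delta_{(+,-)}(S)\log S>0$, which completes the proof of Theorem 2. ∎
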